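\documentclass[nofootinbib,aps,11pt]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\tw}{\theta_W}

\begin{document}

\title{\LARGE The Lepton Triplet at Very Small Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A vector-like lepton triplet with hypercharge $-1$ has been considered observable at the LHC only if its mixing with the light leptons exceeds about $10^{-6}$. We show that this condition is not needed. For any size and flavor of the mixing, the rate for two bosons and two neutrinos exceeds the total cross section of a higgsino of the same mass. As the mixing decreases, the rate rises to more than four times that cross section, and the signal takes the form of a long-lived higgsino decaying to a light gravitino. Under the usual simplified-model assumptions, the CMS delayed-jet search then excludes the triplet up to at least 1.18 TeV, where the excluded mixings are about $(3-10)\times10^{-10}$. The limit extends to about 1.4 TeV if the efficiency of the search does not fall between these masses. We also bound analytically the effects of spin correlations and of a change in lifetime.
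\end{abstract}

\maketitle

\section{Introduction}

Only a few vector-like multiplets can mix with the Standard Model (SM) leptons through renormalizable couplings. The largest electroweak charges belong to the triplet with $Y=-1$, which contains a doubly charged lepton.

Its phenomenology was worked out by Delgado, Garcia Cely, Han and Wang~\cite{DGHW}. They found that a trilepton signal reaches $3-5\sigma$ for a mass of 800 GeV with $100-300$ fb$^{-1}$ at 14 TeV, provided the mixing is above $10^{-6}$. For much smaller mixing the charged states decay to the neutral one by emitting soft particles, and that region was set aside as irrelevant for the LHC. Ma, Zhang and Cacciapaglia~\cite{MZC} improved the reach with additional channels, under the same restriction. A recent study of other vector-like leptons at future colliders also assumes prompt decays~\cite{FCC}. For promptly decaying doublets, the LHC limits have reached $1.22-1.27$ TeV~\cite{ATLASVLL}.

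Long lifetimes have been studied for lepton doublets~\cite{TW,Araz}, for the $Y=0$ triplet of the Type III see-saw~\cite{FHS,JOR}, and for higgsinos in gauge mediation~\cite{MRS,LT}. The idea of a soft cascade followed by a displaced decay comes from that literature, and the transfer of limits between models with the same topology is standard~\cite{SModelS}. We know of no LHC limit on the $Y=-1$ triplet in this regime.

Here we derive one. The triplet turns out to be strongly constrained at mixings three orders of magnitude below the range of Refs.~\cite{DGHW,MZC}. Two properties are responsible. Its production amplitudes are fixed multiples of those of a higgsino, and its neutral member decays only to $\nu Z$ and $\nu H$. The signal therefore contains four copies of a benchmark that CMS has already passed through its detector simulation~\cite{CMS}. Our calculation is analytic, and we simulate no events.

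Section II fixes the notation and Section III follows the decay chain in time. Section IV relates the signal to that of a higgsino and gives the limits. We conclude in Section V. Three inequalities used in the text are proved in the appendices.

\section{The model}

We add to the SM a Dirac fermion $X=(X^0,X^-,X^{--})\in(3,-1)$ of mass $M\geq200$ GeV. Its Yukawa coupling to the lepton doublets mixes $X^-$ with the charged leptons, with mixing parameters $v_\ell$~\cite{DGHW}. Only the sum
\begin{equation}
\lambda=|v_e|^2+|v_\mu|^2+|v_\tau|^2
\end{equation}
will enter, so all results are independent of flavor. We call $\sqrt\lambda$ the mixing.

Gauge boson loops split the multiplet by~\cite{DGHW}
\begin{equation}
\Delta_2=M_{X^{--}}-M_{X^-}\approx848~{\rm MeV},\qquad
\Delta_1=M_{X^-}-M_{X^0}\approx492~{\rm MeV}.
\end{equation}
The tree-level splitting, of order $\lambda M$, is negligible whenever transitions within the multiplet matter. We drop relative corrections of order $\lambda$ and $\Delta_k/M$. The index $k=0,1,2$ denotes the state of charge $-k$ or its antiparticle.

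\section{Decays at small mixing}

\subsection{Partial widths}

The flavor-summed widths into SM particles~\cite{DGHW,MZC} are listed in Table~\ref{widths}. With $r_a=M_a^2/M^2$, the kinematic factors are, in the form given in Ref.~\cite{MZC},
\begin{equation}
F_{W,Z}=(1-r_{W,Z})^2(1+2r_{W,Z}),\qquad F_H=(1-r_H)^2 .
\end{equation}
Since $F_W\geq F_Z\geq F_H$, the sums $\Gamma_k$ of these widths satisfy $\Gamma_2\geq\Gamma_1\geq\Gamma_0$.

\begin{table}[tb]
\centering
\begin{tabular}{|c|c|c|}\hline
State & Channels & Widths in units of $G_FM^3\lambda/(16\sqrt2\pi)$\\\hline
$X^{--}$ & $\ell^-W^-$ & $4F_W$\\
$X^-$ & $\nu W^-,\ \ell^-Z,\ \ell^-H$ & $2F_W,\ F_Z,\ F_H$\\
$X^0$ & $\nu Z,\ \nu H,\ \ell^-W^+$ & $2F_Z,\ 2F_H,\ 0$\\\hline
\end{tabular}
\caption{Decays induced by the mixing, for massless SM leptons.}
\label{widths}
\end{table}

The neutral lepton has branching fractions
\begin{equation}
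b_Z=\frac{F_Z}{F_Z+F_H}\geq\frac12,\qquad b_H=1-b_Z,
\end{equation}
and decay length
\begin{equation}
c\tau=\frac{\hbar c}{\Gamma_0}=0.301~{\rm m}\times\frac{2}{F_Z+F_H}
\left(\frac{10^{-9}}{\sqrt\lambda}\right)^2\left(\frac{1~{\rm TeV}}{M}\right)^3 .
\label{ctau}
\end{equation}

The widths $\gamma_k$ of the transitions $k\to k-1$ do not depend on $\lambda$. We need only lower bounds on them, which the single-pion mode~\cite{DGHW} provides:
\begin{equation}
\gamma_k\geq\frac{2G_F^2f_\pi^2|V_{ud}|^2}{\pi}\Delta_k^3\sqrt{1-\frac{m_\pi^2}{\Delta_k^2}}
\approx\begin{cases}1.6\times10^{-13}~{\rm GeV},&k=1,\\ 8.4\times10^{-13}~{\rm GeV},&k=2,\end{cases}
\label{gamma}
\end{equation}
for $f_\pi=130$ MeV. The corresponding lengths are 1.24 mm and 0.24 mm. Each transition occurs with probability
\begin{equation}
p_k=\frac{\gamma_k}{\gamma_k+\Gamma_k}.
\end{equation}
The trilepton signal of Ref.~\cite{DGHW} carries a factor $(1-p_2)^2$. At $M=1$ TeV and $\sqrt\lambda=10^{-9}$ this factor is below $10^{-6}$, so a different signal is needed.

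\subsection{Time of the hard decay}

Let $f_k(t)\,dt$ be the probability that a particle produced in state $k$ decays as an $X^0$ at total proper time $t$. Then $f_0=\Gamma_0e^{-\Gamma_0t}$, and conditioning on the time of the first transition gives
\begin{equation}
f_k(t)=\int_0^t ds\,\gamma_ke^{-(\gamma_k+\Gamma_k)s}f_{k-1}(t-s).
\end{equation}
Writing $f_k=f_0P_k$, we obtain
\begin{equation}
P_0=1,\qquad P_k(t)=\int_0^t ds\,\gamma_ke^{-(\gamma_k+\Gamma_k-\Gamma_0)s}P_{k-1}(t-s).
\end{equation}
The kernel is positive and its integral is at most one, because $\Gamma_k\geq\Gamma_0$. By induction each $P_k$ is non-decreasing, and $0\leq P_2\leq P_1\leq1$.

The decay time thus follows the $X^0$ exponential, with a deficit concentrated in the first few millimeters. Since $\int f_0P_2\,dt=p_1p_2$, the fraction of pairs in which both particles decay in the neutral state is at least
\begin{equation}
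(p_1p_2)^2\geq1-2\left(\frac{\Gamma_1}{\gamma_1}+\frac{\Gamma_2}{\gamma_2}\right)
\gtrsim1-\frac{3~{\rm mm}}{c\tau}.
\label{loss}
\end{equation}
The last step uses $\Gamma_k\approx\Gamma_0$, which holds within 3\% for $M\geq800$ GeV.

The transitions change the velocity only at order $\Delta_k/M\sim10^{-3}$. To the same accuracy they preserve the spin, since the heavy vector current reduces to $2p^\mu\chi'^\dagger\chi$ in terms of two-component spinors.

\section{The weakly mixed triplet at the LHC}

\subsection{Production cross sections}

We compare the triplet with a Dirac doublet $D=(N,E)\in(2,-1/2)$ and a Dirac singlet $S\in(1,-1)$, both of mass $M$. The doublet is a pure higgsino, and $\sigma_D=\sigma_{NN}+\sigma_{NE}+\sigma_{EE}$ is the higgsino cross section summed over all production modes.

At lowest electroweak order one gauge boson attaches to the heavy line. The photon and $Z$ couplings are vector-like and linear in $(T^3,Q)$, whose values are
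\begin{equation}
X^0:\ (1,0)=2\left(\tfrac12,0\right),\qquad
X^{--}:\ (-1,-2)=2\left(-\tfrac12,-1\right),\qquad
X^-:\ (0,-1).
\end{equation}
These are twice the charges of $N$, twice those of $E$, and those of $S$. Both $W$ couplings of the triplet are $\sqrt2$ times that of the doublet. Let $\sigma_{jk}$ be the cross section for producing states $j$ and $k$, including charge conjugates. Then
\begin{equation}
d\sigma_{00}=4\,d\sigma_{NN},\quad d\sigma_{22}=4\,d\sigma_{EE},\quad
d\sigma_{01}=d\sigma_{12}=2\,d\sigma_{NE},\quad d\sigma_{11}=d\sigma_S,
\label{channels}
\end{equation}
and the sum is
\begin{equation}
d\sigma_X=4\,d\sigma_D+d\sigma_S .
\label{four}
\end{equation}
Only the heavy vertex was used. These identities therefore hold for fully differential distributions and spin density matrices, to all orders in $\alpha_s$ and for any parton densities.

\subsection{A final state present at every mixing}

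Consider events in which both chains end in a neutrino and a $W$, $Z$ or $H$. An $X^0$ always ends this way. An $X^-$ does so with probability
\begin{equation}
q=p_1+(1-p_1)\frac{2F_W}{2F_W+F_Z+F_H}\geq\frac12,
\end{equation}
and an $X^{--}$ with probability $p_2q$. By Eq.~(\ref{channels}) the rate is
\begin{equation}
\sigma_{\nu\nu}=4\sigma_{NN}+2q(1+p_2q)\,\sigma_{NE}+4p_2^2q^2\sigma_{EE}+q^2\sigma_S .
\end{equation}
Both $p_2$ and $q$ grow as $\lambda$ decreases, so $\sigma_{\nu\nu}$ does too. Inserting their extreme values gives
\begin{equation}
\sigma_D<4\sigma_{NN}+\sigma_{NE}+\tfrac14\sigma_S\leq\sigma_{\nu\nu}\leq4\sigma_D+\sigma_S .
\label{floor}
\end{equation}
The first inequality is proved at Born level in Appendix A. The upper value is approached for $c\tau\gg1$ mm. A smaller mixing therefore increases this signal and moves it away from the collision point.

\subsection{Comparison with a long-lived higgsino}

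Let $\bm n_{1,2}$ be the boson directions in the rest frames of the two neutral leptons. Appendix B shows that, if the lepton is not distinguished from the antilepton, their distribution relative to isotropy is
\begin{equation}
w=1-\alpha_1\alpha_2\,\bm n_1\cdot C\,\bm n_2,\qquad
\alpha_H=1,\quad\alpha_Z=\frac{1-2r_Z}{1+2r_Z},
\label{w}
\end{equation}
where $C$ is the spin correlation matrix. The single-spin terms cancel, so each decay taken alone is isotropic.

We now drop $d\sigma_S$ from Eq.~(\ref{four}) and use $P_k\geq P_2$. For bosons $B_1,B_2\in\{Z,H\}$, at every point in phase space,
\begin{equation}
d\sigma_X(B_1B_2)\geq4\,b_{B_1}b_{B_2}\,w\;d\sigma_D
\prod_{i=1,2}P_2(t_i)\,\Gamma_0e^{-\Gamma_0t_i}dt_i\,\frac{d\Omega_i}{4\pi}.
\label{master}
\end{equation}
Without the factors $4$, $w$ and $P_2$, the right side describes a degenerate higgsino whose lightest state decays to $Z\tilde G$ or $H\tilde G$ with lifetime $\tau$. The neutrino replaces the massless gravitino $\tilde G$. The $Z$ is longitudinal up to a fraction $2r_Z/(1+2r_Z)$, about 1\% at the masses of interest, and it is longitudinal in the higgsino decay as well.

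To convert Eq.~(\ref{master}) into event counts we make two assumptions, both customary in simplified-model studies~\cite{SModelS}.

\begin{itemize}
\item[(i)] The selection is insensitive to the cascade. It ignores the soft products, which carry less than 1 GeV in the parent frame, and it does not favor decays within a few millimeters of the collision point.
\item[(ii)] The correlation term in $w$, which averages to zero, does not change the efficiency. We show below that the exclusion at 1.18 TeV does not depend on this assumption.
\end{itemize}

Take a higgsino benchmark with equal $Z$ and $H$ fractions. The triplet rates for $ZZ$, $ZH$ and $HH$ exceed it by the factors $16b_Z^2$, $16b_Zb_H$ and $16b_H^2$. The last is the smallest. Whatever the relative efficiencies of the three channels, the numbers of selected events therefore obey
\begin{equation}
N_X\geq K\,N_D,\qquad K=16\,b_H^2\,(p_1p_2)^2 .
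\label{K}
\end{equation}
The values of $16b_H^2$ are $1.38$, $3.25$, $3.81$, $3.88$, $3.91$ and $3.94$ at $M=0.2$, $0.4$, $0.8$, $1.0$, $1.18$ and $1.4$ TeV.

\subsection{Limits from delayed jets}

\subsubsection{Mass limit}

CMS has searched for this benchmark in 138 fb$^{-1}$ at 13 TeV~\cite{CMS}. The signal region requires $p_T^{\rm miss}>200$ GeV and at least two trackless, delayed jets, and its expected background is below one event. The search is most sensitive at $c\tau\approx0.5$ m, where it excludes higgsino masses up to $M_0=1.18$ TeV at 95\% CL.

At this decay length $K>1$ for all $M\geq200$ GeV. Every such mass excluded for the higgsino is thus excluded for the triplet, and
\begin{equation}
M>1.18~{\rm TeV}\qquad(c\tau=0.5~{\rm m}).
\label{limit1}
\end{equation}
At the endpoint, Eq.~(\ref{ctau}) gives $\sqrt\lambda=6.1\times10^{-10}$.

This exclusion has a large margin. Let $N_{95}$ be the upper limit on the signal count. For a Poisson count, the CL$_s$ limit satisfies $N_{95}\geq\ln20\approx3.0$. At $M_0$ we have $N_D=N_{95}$ and $K\geq3.88$, so the triplet predicts at least 11.6 events. In the measure $N_s/\sqrt{N_s+N_b}$ of Ref.~\cite{DGHW}, this is above $3.2\sigma$ with 138 fb$^{-1}$ and scales to $4.8\sigma$ with 300 fb$^{-1}$. The sensitivity found there for 800 GeV at 14 TeV is thus reached for 1.18 TeV at 13 TeV.

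The margin also allows higher masses to be excluded. We use the NLO+NLL higgsino cross sections~\cite{xsec}, rounded and, at $M_0$, interpolated:
\begin{equation}
\sigma_D\approx0.34,\ 0.16,\ 0.08~{\rm fb}\qquad{\rm at}\qquad M=1.18,\ 1.30,\ 1.40~{\rm TeV}.
\label{xs}
\end{equation}
Let $\eta(M)$ be the CMS efficiency at mass $M$ divided by that at $M_0$, both for $c\tau=0.5$ m. Then
\begin{equation}
\frac{N_X}{N_{95}}\geq K\eta\,\frac{\sigma_D(M)}{\sigma_D(M_0)}\approx
\begin{cases}1.84\,\eta,&M=1.3~{\rm TeV},\\ 0.92\,\eta,&M=1.4~{\rm TeV}.\end{cases}
\end{equation}
Logarithmic interpolation gives
\begin{equation}
M\gtrsim(1.39+0.14\ln\eta)~{\rm TeV},\qquad0.55\leq\eta\leq1 .
\label{limit2}
\end{equation}

We have not determined $\eta$. A value near one is natural for an 18\% change in mass: heavier parents are slower and give more missing momentum, although their jets are more collimated. The limit is about 1.4 TeV for $\eta=1$, and it is still 1.3 TeV if 45\% of the efficiency is lost. A 20\% error in the ratio of cross sections moves it by about 30 GeV. CMS reports limits up to 1.8 TeV, and Eq.~(\ref{K}) applies to them point by point. We have used only the quoted endpoint.

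\subsubsection{Effect of spin correlations}

The weight $w$ can vanish for particular decay angles, so a selection could in principle favor configurations that the triplet avoids. Appendix B bounds this effect for Born kinematics. Any selection with efficiency $\epsilon$ for uncorrelated decays has efficiency
\begin{equation}
\epsilon_w\geq0.4\,\epsilon-0.008
\label{spinbound}
\end{equation}
when $w$ is included. The only input on the proton is that the parton luminosity per unit $\ln\hat s$ falls at least as fast as $1/\hat s$. This is amply satisfied above 2 TeV.

At $M_0$ the benchmark has $138\times0.34\approx47$ produced events, of which $N_{95}$ are selected. Without assumption (ii) we therefore still have
\begin{equation}
N_X\geq3.88\,(0.4\,N_{95}-0.008\times47)\approx1.55\,N_{95}-1.46 .
\end{equation}
This exceeds $N_{95}$ whenever $N_{95}>2.7$. The exclusion at 1.18 TeV thus survives the least favorable angular acceptance.

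\subsubsection{Excluded mixing}

Let $\tau_*$ be the lifetime that maximizes the benchmark efficiency at a given mass. Appendix C shows that, for any detector,
\begin{equation}
\epsilon(\tau)\geq x^2e^{2(1-x)}\,\epsilon(\tau_*),\qquad x=\tau_*/\tau .
\label{life}
\end{equation}
Define $R=KN_D(\tau_*)/N_{95}$. All lifetimes with $R\,x^2e^{2(1-x)}>1$ are then excluded. Table~\ref{windows} gives the resulting intervals for $c\tau_*=0.5$ m, with $K$ evaluated at the shortest lifetime in each interval.

\begin{table}[tb]
\centering
\begin{tabular}{|c|c|c|c|}\hline
$M$ (TeV) & $R\geq$ & Excluded $c\tau$ (m) & Excluded $\sqrt\lambda/10^{-10}$\\\hline
0.80 & 3.7 & $0.20-2.0$ & $5.5-17$\\
1.00 & 3.8 & $0.20-2.0$ & $3.9-12$\\
1.18 & 3.8 & $0.20-2.0$ & $3.0-9.6$\\
1.30 ($\eta=1$) & 1.8 & $0.26-1.2$ & $3.4-7.3$\\\hline
\end{tabular}
\caption{Intervals excluded at 95\% CL for any flavor composition, under assumptions (i) and (ii) and for $c\tau_*=0.5$ m. The first three rows use only $N_D\geq N_{95}$, which is conservative below $M_0$.}
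\label{windows}
\end{table}

CMS quotes $\tau_*$ only approximately, but the endpoints in $\sqrt\lambda$ depend on it only as $\tau_*^{-1/2}$. For the first three rows, the interval $0.5-0.96$ m is excluded with no knowledge of $\tau_*$ (Appendix C).

\subsection{Other values of the mixing}

For prompt decays, Eq.~(\ref{floor}) points to the ATLAS search for two hadronic bosons and missing momentum, which excludes higgsinos up to 900 GeV~\cite{ATLAShad}. The triplet has a larger total rate but fewer $WW$ events, so a limit would require the efficiency of each channel.

For $c\tau$ of several centimeters, Eq.~(\ref{master}) applies to the ATLAS displaced-vertex search~\cite{ATLASDV}. That search has separate $ZZ$ and $HH$ higgsino--axino benchmarks. The triplet signal contains both of them for a massless axino, with weights $4b_Z^2$ and $4b_H^2$ close to one, in addition to the $ZH$ events.

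We claim no numerical exclusion from these two searches. For $\sqrt\lambda\ll10^{-10}$ almost all neutral leptons leave the detector, and our method loses its power.

\section{Conclusions}

The $Y=-1$ lepton triplet does not need a mixing above $10^{-6}$ to be visible at the LHC. Its rate into two bosons and two neutrinos always exceeds the total higgsino cross section. When the charged states cascade to the neutral one, the rate is more than four times that cross section, and the decays resemble those of a long-lived higgsino.

Existing data therefore exclude part of the region that earlier studies left aside. For mixings of several times $10^{-10}$, in any flavor, the CMS delayed-jet search excludes masses up to 1.18 TeV. At that mass the predicted signal is almost four times the allowed one, and spin correlations cannot remove the exclusion. If the efficiency does not fall at higher mass, the limit is about 1.4 TeV. This is above the ATLAS limits on promptly decaying doublets~\cite{ATLASVLL}.

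Numerical limits for the remaining mixings below $10^{-6}$ are still to be obtained. For displaced decays well beyond a few millimeters, Eq.~(\ref{master}) allows them to be found by reweighting existing higgsino samples.

\appendix

\section{Lower bound on the diboson rate}

For a quark of fixed flavor and chirality, the sum of photon and $Z$ exchange is proportional to $aT^3+bY$, where
\begin{equation}
a=Q_q\sin^2\tw+\zeta g_q,\qquad b=Q_q\sin^2\tw-\zeta g_q\tan^2\tw .
\end{equation}
Here $g_q=T^3_q-Q_q\sin^2\tw$ and $\zeta=\hat s/(\hat s-M_Z^2)>1$. The amplitudes for $N$, $E$ and $S$ are $(a-b)/2$, $-(a+b)/2$ and $-b$. The first inequality in Eq.~(\ref{floor}) is the statement that
\begin{equation}
3\,d\sigma_{NN}-d\sigma_{EE}+\tfrac14d\sigma_S\ \propto\ 2a^2-8ab+3b^2
\end{equation}
has a positive integral. We show that it is positive for each quark.

For right-handed quarks, $a=Q_q\sin^2\tw(1-\zeta)$ and $b=Q_q\sin^2\tw(1+\zeta\tan^2\tw)$, so $ab<0$. For left-handed quarks at $\zeta=1$, $a=\pm1/2$ and $b=\tan^2\tw/6$. For $d_L$, increasing $\zeta$ lowers $a$ and raises $b$, so again $ab<0$. For $u_L$ it raises $a$ and lowers $b$, so $b/a\leq\tan^2\tw/3<1/4$. In every case $2a^2-8ab>0$.

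\section{Spin correlations}

\subsection{Angular distribution}

In $X^0\to\nu B$ the left-handed neutrino has spin $+1/2$ along the boson direction $\bm n$. The parent spin along $\bm n$ is therefore $+1/2$ for $H$ or a longitudinal $Z$. It is $-1/2$ for a transverse $Z$, which has relative weight $2r_Z$. A parent of polarization $\bm s$ thus decays as $1+\alpha_B\,\bm s\cdot\bm n$, with $\alpha_B$ as in Eq.~(\ref{w}). For the antiparticle the sign is reversed.

If particle 1 is the lepton and the polarizations are $\bm s_{1,2}$, the joint distribution is
\begin{equation}
1+\alpha_1\bm s_1\cdot\bm n_1-\alpha_2\bm s_2\cdot\bm n_2-\alpha_1\alpha_2\,\bm n_1\cdot C\,\bm n_2 .
\end{equation}
The production current satisfies $\bar u_1\gamma^\mu v_2=\bar u_2\gamma^\mu v_1$. At the same momenta, the assignment in which particle 2 is the lepton therefore has the same rate and spin density matrix. It reverses both $\alpha_i$, and the average of the two assignments is Eq.~(\ref{w}).

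The Born value of $C$ is the familiar one for a fermion pair produced by a vector current~\cite{Tsai}. In the pair rest frame, let $\beta$ be the speed, $\bm k$ the flight direction and $\vartheta$ its angle to the beam axis $\bm z$. The heavy current creates a spin-one state with polarization vector $\bm d=L\bm e$. Here $\bm e$ is the circular polarization of the quark current, and $L$ multiplies the component along $\bm k$ by $\sqrt{1-\beta^2}$. For such a state,
\begin{equation}
C=1-\frac{2G}{{\rm Tr}\,G},\qquad G=2\,{\rm Re}(\bm d\bm d^\dagger)=L(1-\bm z\bm z^T)L .
\end{equation}
With $u=\beta^2\sin^2\vartheta$, the eigenvalues of $G$ are $0$, $1-u$ and $1$. The rate is therefore proportional to $2-u$, and $C$ has eigenvalues
\begin{equation}
1,\quad\kappa,\quad-\kappa,\qquad\kappa=\frac{u}{2-u}.
\end{equation}

\subsection{Bound for an arbitrary selection}

Let $0\leq A\leq1$ be the probability that an event is accepted, and let brackets denote the average over uncorrelated events. Then $\epsilon=\langle A\rangle$ and $\epsilon_w=\langle wA\rangle$. Set $\xi=\bm n_1\cdot C\,\bm n_2$ and $s=0.6$, and write $y_+=\max(y,0)$. Since $0\leq\alpha_1\alpha_2\leq1$,
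\begin{equation}
wA=(1-s)A-(\alpha_1\alpha_2\xi-s)A\geq(1-s)A-(\xi-s)_+ .
\label{point}
\end{equation}
It remains to bound $\langle(\xi-s)_+\rangle$.\footnote{If the $Z$ decay angles are retained, $\alpha_i\bm n_i$ is replaced by the polarimeter vector of the full decay. Its length is at most one and its direction is isotropic, so the argument is unchanged.}

At fixed $\bm n_2$, $\xi$ is uniform on $[-\sqrt y,\sqrt y]$, where $y=|C\bm n_2|^2=(1-\kappa^2)c^2+\kappa^2$. Here $c$ is the modulus of the component of $\bm n_2$ along the first eigenvector of $C$, and it is uniform on $[0,1]$. The average over $\bm n_1$ is
\begin{equation}
\phi(y)=\frac{(\sqrt y-s)_+^2}{4\sqrt y}.
\end{equation}
This function is continuously differentiable and vanishes for $y\leq s^2$. For $y>s^2$ its second derivative is $(3s^2-y)/(16y^{5/2})$. Since $3s^2>1$, it is convex on $[0,1]$, and so $\phi(y)\leq(1-\kappa^2)\phi(c^2)+\kappa^2\phi(1)$. We have $\phi(1)=0.04$ and
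\begin{equation}
\int_0^1\phi(c^2)\,dc=\frac14\left[\frac{1-s^2}{2}-2s(1-s)-s^2\ln s\right]<0.006 .
\end{equation}
Therefore
\begin{equation}
\langle(\xi-s)_+\rangle\leq0.006+0.034\,\langle\kappa^2\rangle .
\label{tail}
\end{equation}

Let $\Phi$ be the parton luminosity per unit $\ln\hat s$. For $\hat s=4M^2/(1-\beta^2)\gg M_Z^2$,
\begin{equation}
d\sigma\propto\Phi\,\beta\,(2-u)\,d\beta^2\,d\cos\vartheta .
\end{equation}
At fixed $\beta$, the mean of $\kappa^2$ is the angular integral of $u^2/(2-u)$ divided by that of $2-u$, so it increases with $\beta$. If $\hat s\Phi$ is non-increasing, then $\Phi$ equals $1-\beta^2$ times a non-increasing function of $\beta$. Such a factor can only lower the mean of an increasing function. It is thus enough to take $\Phi\propto1-\beta^2$.

With the normalized weight $\beta(1-\beta^2)\,d\beta^2\,d\cos\vartheta$, the first three moments of $u$ are $2/7$, $8/63$ and $16/231$. Using $1/(2-u)\leq(1+u)/2$ on $[0,1]$, we find
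\begin{equation}
\langle\kappa^2\rangle\leq\frac{(8/63+16/231)/2}{2-2/7}<0.058 .
\end{equation}
The right side of Eq.~(\ref{tail}) is then below $0.008$. Averaging Eq.~(\ref{point}) gives Eq.~(\ref{spinbound}).

\section{Dependence on the lifetime}

At fixed mass the benchmark efficiency is
\begin{equation}
\epsilon=\Gamma^2\int_0^\infty dt_1\,dt_2\,A(t_1,t_2)\,e^{-\Gamma T},\qquad T=t_1+t_2,\quad\Gamma=1/\tau .
\label{laplace}
\end{equation}
The acceptance $A(t_1,t_2)$ at given proper decay times lies between zero and one and does not depend on $\Gamma$. Let $\langle\cdot\rangle_*$ denote the average over accepted events at $\Gamma_*=1/\tau_*$. The condition $d\epsilon/d\Gamma=0$ gives $\langle T\rangle_*=2/\Gamma_*$. With $x=\Gamma/\Gamma_*$, Jensen's inequality yields
\begin{equation}
\frac{\epsilon(\tau)}{\epsilon(\tau_*)}=x^2\left\langle e^{-(\Gamma-\Gamma_*)T}\right\rangle_*
\geq x^2e^{-(\Gamma-\Gamma_*)\langle T\rangle_*}=x^2e^{2(1-x)},
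\end{equation}
which is Eq.~(\ref{life}).

Equation~(\ref{laplace}) also shows that $\tau^2\epsilon(\tau)$ never decreases with $\tau$. A signal that exceeds the limit by a factor $R$ at any lifetime $\tau_0$ is therefore excluded for $\tau_0\leq\tau<\sqrt R\,\tau_0$. For $R=3.7$ and $c\tau_0=0.5$ m, this is the interval $0.5-0.96$ m quoted in the text.

\end{document}
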